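\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ko}{\mathbf{k}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\PM}{\mathcal P_{Mas}}
\newcommand{\all}{\mathrm{all}}

\begin{document}

\title[Massey products and flag nestohedra]{Massey products and flag nestohedra:\\ a short proof of a theorem of\\ Buchstaber and Limonchenko}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buchstaber and Limonchenko constructed a direct family of flag nestohedra $P^0\subset P^1\subset\ldots$ such that each moment-angle manifold $\cZ_{P^n}$ is a retract of the next one and carries strictly defined nontrivial Massey products of $3$-dimensional classes of all orders $2\leq k\leq n$, compatible with restriction. We give a short proof of their theorem. A defining system is written as one matrix $A(1-W)^{-1}$, its value is detected by a $4$-cycle, and uniqueness follows by elementary gauge transformations. As in the earlier proofs, defining systems respect the multigrading. We show that the theorem fails without this convention, and give a variant, with larger polytopes, that does not need it.
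\end{abstract}

\maketitle

\section{Introduction}

Massey products~\cite{Mass} entered commutative algebra in 1962, when Golod~\cite{Go} used their vanishing to characterize the local rings with the largest possible Poincar\'e series. The Koszul homology of a Stanley--Reisner ring is the cohomology of a moment-angle complex~\cite{TT}, so the search for nontrivial products became a problem of toric topology as well.

Triple products in moment-angle manifolds were discovered by Baskakov~\cite{Bask} and studied further by Denham and Suciu~\cite{DS}. Limonchenko~\cite{L2} found a $k$-fold product of $3$-dimensional classes for every $k$, and showed in~\cite{L3} that it is strictly defined. Grbi\'c and Linton~\cite{GL} included these examples in a general construction by joins and star deletions. Recent applications to Milnor fibres~\cite{Su,IN} quote the results of~\cite{GL,L3}.

Buchstaber and Limonchenko~\cite{BL} realized products of all orders in a single sequence of polytopes $\PM=\{P^n\,|\,n\geq0\}$. Their main result~\cite[Theorems 4.10, 5.25 and 5.27]{BL} says that $\PM$ is a special geometric direct family of flag nestohedra, of complexity~$4$. In particular, $\cZ_{P^n}$ is a retract of $\cZ_{P^{n+1}}$, and $H^*(\cZ_{P^n})$ contains strictly defined nontrivial $k$-fold products of $3$-dimensional classes for $2\leq k\leq n$, which form inverse sequences in $n$. Their proof realizes $P^k$ as a $2$-truncated cube, imports the $k$-fold product from~\cite{L2,L3}, and transfers it to $P^n$ through a study of face embeddings. Strictness rests on~\cite[Lemma~3.3]{L3}, which is proved by several nested inductions.

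The purpose of this paper is to prove this result, Theorem~\ref{main} below, directly. Each of the $k$ classes has two monomial representatives $a_i$ and $b_i$, with $a_i-b_i=dw_i$. If $A$, $B$, $W$ are the matrices with these elements just above the diagonal, and $G=(1-W)^{-1}$, then
$$
d(AG)+(AG)^2=AGBG.
$$
The Stanley--Reisner relations kill every entry on the right except the corner. This one identity supplies the defining system, its signs and its value. The required vertices are read off from the building set, and the same cochains serve for all $n\geq k$, so nothing has to be transferred. The only results quoted in the proof are the standard descriptions of the cochains of a moment-angle complex and of the faces of a nestohedron.

The polytopes, the configuration of $2k$ vertices, the classes and the value of the product are those of~\cite{L2,L3,BL}, and the statement of Lemma~\ref{unique} is a case of~\cite[Lemma~3.3]{L3}. The Maurer--Cartan form of a defining system is due to May~\cite{M} and to Babenko and Taimanov~\cite{BaTa}; see the survey~\cite{LM}. Gauge transformations are a standard tool of deformation theory~\cite{GM}. Our contribution is the shorter argument, together with the observations in \S5.

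One point of interpretation needs care. The definition of a Massey product in~\cite{BL} does not mention the multigrading, but the arguments in~\cite[\S3]{L3} and~\cite[\S2.2]{GL} take each entry of a defining system in its natural multidegree. We adopt that convention explicitly. It is unavoidable: if all defining systems are admitted, the theorem is false for $k=3$ and every $n\geq4$, whichever $3$-dimensional classes are chosen (Proposition~\ref{needed}).

In \S2 we fix notation, in \S3 we treat the polytopes, and in \S4 we prove the theorem. The last section, which the proof does not use, concerns arbitrary defining systems. It also explains why we make no claim about the application to Eilenberg--Moore differentials stated in~\cite{BL}.

\section{Moment-angle manifolds: definitions and notation}

Coefficients lie in a nonzero commutative ring $\ko$ with unit. Let $K$ be a simplicial complex with finite vertex set $V$, and write $K_J$ for its full subcomplex on $J\subseteq V$. The \emph{moment-angle complex} of $K$ is
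$$
\cZ_K=\bigl\{z\in(D^2)^V\colon\{s\colon|z_s|<1\}\in K\bigr\}.
$$
For a simple polytope $P$, let $K_P$ be the nerve of its facets. The \emph{moment-angle manifold} $\cZ_P$ is identified with $\cZ_{K_P}$.

\begin{constr}\label{retract}
Setting the coordinates outside $J$ equal to $1$ embeds $\cZ_{K_J}$ in $\cZ_K$. Forgetting these coordinates is a retraction, because $\sigma\cap J\in K_J$ for every $\sigma\in K$.
\end{constr}

Let $R(K)$ be the graded commutative differential algebra with exterior generators $u_s$ of degree $1$ and generators $v_s=du_s$ of degree $2$, for $s\in V$, and with relations
$$
v_s^2=u_sv_s=0,\qquad \prod_{s\in\sigma}v_s=0\quad\text{for }\sigma\notin K.
$$
It has a basis of monomials $v_\sigma u_{J\setminus\sigma}$, where $J\subseteq V$ and $\sigma\in K_J$. We call $J$ the \emph{support} of such a monomial. The monomials with support $J$ span a subcomplex $R_J$, and $R(K)=\bigoplus_JR_J$. This is the multigrading.

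\begin{theorem}[{\cite[\S\S3.2, 4.5]{TT}}]\label{coh}
There is a ring isomorphism $H^*(\cZ_K)\cong H^*(R(K))$. Restriction to $\cZ_{K_J}$ is induced by setting $u_s=v_s=0$ for $s\notin J$. Sending $v_\sigma u_{J\setminus\sigma}$ to the indicator cochain of $\sigma$, with a suitable sign, identifies $R_J$ with the augmented simplicial cochain complex of $K_J$. Thus
$$
H^{|J|+p+1}(R_J)\cong\widetilde H^p(K_J).
$$
\end{theorem}

We need Massey products only for classes of odd degree. Rows and columns of matrices are numbered $0,\ldots,k$, and $E_{ij}$ are the matrix units.

\begin{definition}\label{massey}
A \emph{defining system} for classes $\alpha_1,\ldots,\alpha_k\in H^*(R(K))$ of odd degree is a strictly upper triangular matrix $C=(c_{ij})$ over $R(K)$ such that $\deg c_{ij}=1+\sum_{i<r\leq j}(\deg\alpha_r-1)$, the entry $c_{i-1,i}$ represents $\alpha_i$, and
$$
F(C):=dC+C^2=\omega E_{0k}\quad\text{for some }\omega\in R(K).
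$$
Then $\omega$ is a cocycle, and its class is the \emph{value} of $C$.

Suppose that $\alpha_i\in H^*(R_{I_i})$ for pairwise disjoint sets $I_i$, and put $J_{ij}=I_{i+1}\cup\ldots\cup I_j$. The system $C$ is \emph{multigraded} if $c_{ij}\in R_{J_{ij}}$ for all $i<j$. The \emph{Massey product} $\langle\alpha_1,\ldots,\alpha_k\rangle$ is the set of values of the multigraded defining systems. It is \emph{strictly defined and nontrivial} if it consists of a single nonzero class.
\end{definition}

\section{Families of polytopes and nestohedra}

Polytopes are taken up to combinatorial equivalence. The following notions come from~\cite[\S3]{BL}.

\begin{definition}
A \emph{linear family} is a sequence of simple polytopes $P^n$, $n\geq0$, with $\dim P^n=n$. It is a \emph{geometric direct family} if the $P^n$ form a direct system under embeddings as faces, and the $K_{P^n}$ form one under embeddings as full subcomplexes. Such a family is \emph{special} if $H^*(\cZ_{P^n})$ contains a strictly defined nontrivial $k$-fold Massey product whenever $2\leq k\leq n$.

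A set of polytopes is \emph{$d$-closed} if each facet of each member is a product of members. A family has \emph{complexity} $c$ if the smallest $d$-closed set containing it is a union of $c$ linear families, and of no fewer.
\end{definition}

A \emph{connected building set} on a finite set $N$ is a collection $\mathcal B$ of nonempty subsets that contains $N$, all singletons, and the union of any two intersecting members. Its \emph{nestohedron} $P_{\mathcal B}$ is the Minkowski sum of the coordinate simplices indexed by its members. For $S\in\mathcal B$, the \emph{restriction} $\mathcal B|_S$ consists of the members contained in $S$. The \emph{contraction} $\mathcal B/S$ consists of the nonempty $T\subseteq N\setminus S$ with $T\in\mathcal B$ or $T\cup S\in\mathcal B$.

\begin{theorem}[{\cite{FS,Post}}]\label{nested}
The polytope $P_{\mathcal B}$ is simple, of dimension $|N|-1$. It has one facet for each $S\in\mathcal B\setminus\{N\}$, and this facet is $P_{\mathcal B|_S}\times P_{\mathcal B/S}$. A collection of such sets $S$ is a simplex of the nerve if and only if any two of them are nested or disjoint, and no union of two or more pairwise disjoint ones lies in $\mathcal B$.
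\end{theorem}

\begin{constr}
Let $\mathcal B_n$ consist of the singletons of $N_n=\{0,1,\ldots,n\}$ and of all subsets $S\subseteq N_n$ that obey the two rules
$$
\text{(R1)}\quad 0\in S,\qquad\qquad\text{(R2)}\quad\text{if }2\in S,\text{ then }1\in S.
$$
Both rules are preserved by unions, so $\mathcal B_n$ is a connected building set. Put $P^n=P_{\mathcal B_n}$, $K_n=K_{P^n}$ and $\PM=\{P^n\,|\,n\geq0\}$. This is the family of~\cite[Definition~4.5]{BL}; the elements called $1$, $2$, $n+1$ there are called $0$, $1$, $2$ here.
\end{constr}

\begin{lemma}\label{direct}
The complex $K_n$ is flag. For $n\geq1$, the complex $K_{n-1}$ is a full subcomplex of $K_n$, and $P^{n-1}$ is a facet of $P^n$.
\end{lemma}
\begin{proof}
Suppose that some pairwise adjacent vertices of $K_n$ do not form a simplex. Then two or more of them are pairwise disjoint with union $U\in\mathcal B_n$. One of these, say $S$, contains $0$, and the others are singletons $\{e\}$. Adjacency gives $S\cup\{e\}\notin\mathcal B_n$, which forces $e=2$. So $U=S\cup\{2\}\notin\mathcal B_n$, a contradiction.

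The other two claims follow from Theorem~\ref{nested}, since $\mathcal B_n|_{N_{n-1}}=\mathcal B_{n-1}$ and the nestohedron of $\mathcal B_n/N_{n-1}$ is a point.
\end{proof}

The complexity turns out to be the number of subsets of the two rules.

\begin{propos}\label{four}
The family $\PM$ has complexity $4$.
\end{propos}
\begin{proof}
On a finite set $N$ of nonnegative integers, consider the building set formed by the singletons and the nonempty sets that obey a chosen subset of the rules. Here a rule may be chosen only if the elements it mentions lie in $N$. Choosing both rules gives a member of $\PM$. Choosing (R1) alone, (R2) alone, or no rule gives the connected vertex sets of a graph $\Gamma$: a star, a complete graph with a pendant edge, or a complete graph, respectively. Let $\mathcal U$ be the union of $\PM$ and these three linear families of nestohedra.

Under restriction or contraction, a chosen rule survives exactly when all the elements it mentions remain. This is clear for restriction. For contraction by $S$, a rule that mentions no element of $S$ holds for $T$ if and only if it holds for $T\cup S$, so it holds for every non-singleton in $\mathcal B/S$. Conversely, if $T$ obeys the surviving rules, then $T\cup S\in\mathcal B$ when $S\neq\{2\}$, and $T\in\mathcal B$ when $S=\{2\}$. By Theorem~\ref{nested}, $\mathcal U$ is $d$-closed.

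Contracting $\{2\}$, $\{0\}$ or $\{0,1\}$ in $\mathcal B_n$ shows that each polytope of the three additional families is a face of some $P^n$. None of them is a nontrivial product, since the non-edges of its nerve form a connected graph. Indeed, each edge of $\Gamma$ gives a non-edge between singletons, and each vertex $S$ forms a non-edge with $\{e\}$ if $e\notin S$ has a neighbour in $S$. So every $d$-closed set containing $\PM$ contains $\mathcal U$. Finally, the four $3$-dimensional members of $\mathcal U$ are distinct, having $8$, $10$, $11$ and $14$ facets.
\end{proof}

\section{Massey products for the family $\PM$}

We begin with uniqueness, keeping the notation of Definition~\ref{massey}.

\begin{lemma}\label{unique}
Let $\alpha_i\in H^3(R_{I_i})$, where $I_1,\ldots,I_k$ are disjoint pairs of vertices of $K$. If $K_{J_{ij}}$ is connected whenever $j-i\geq2$, then all multigraded defining systems for $\alpha_1,\ldots,\alpha_k$ have the same value.
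\end{lemma}
\begin{proof}
Let $C$ be such a system. For $i<j$ and $t\in R_{J_{ij}}$ of degree $2(j-i)$, put $g=1+tE_{ij}$ and
$$
C^g=g^{-1}Cg+g^{-1}dg=C+(dt)E_{ij}+t\,(CE_{ij}-E_{ij}C).
$$
As operators on columns, $(d+C)^2=F(C)$ and $d+C^g=g^{-1}(d+C)g$. Hence $F(C^g)=g^{-1}F(C)g=F(C)$, because $g$ commutes with $E_{0k}$. So $C^g$ is a multigraded defining system with the same value. It is obtained by adding $dt$ to $c_{ij}$ and changing some entries farther from the diagonal.

Let $C'$ be a second system. Go through the positions $(i,j)\neq(0,k)$ in order of increasing $j-i$. If $C$ and $C'$ agree at all earlier positions, then $C^2$ and $C'^2$ agree at $(i,j)$, so $c'_{ij}-c_{ij}$ is a cocycle. It is a coboundary $dt$ in $R_{J_{ij}}$: for $j-i=1$ both entries represent $\alpha_j$, and otherwise its class lies in $\widetilde H^0(K_{J_{ij}})=0$. Replacing $C$ by $C^g$ gives agreement at $(i,j)$ too. In the end the systems differ only in the corner, and $F(C')-F(C)=d(c'_{0k}-c_{0k})E_{0k}$.
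\end{proof}

\begin{lemma}\label{product}
Let $k\geq2$, and let $x_1,\ldots,x_k,y_1,\ldots,y_k$ be distinct vertices of $K$. Suppose that the non-edges among them are exactly the pairs
\begin{equation}\label{pattern}
\{x_i,y_j\}\quad\text{with }i\leq j\text{ and }(i,j)\neq(1,k).
\end{equation}
Then the Massey product of the classes $\alpha_i=[v_{x_i}u_{y_i}]\in H^3(\cZ_K)$, $1\leq i\leq k$, is strictly defined and nontrivial.
\end{lemma}
\begin{proof}
Put $I_i=\{x_i,y_i\}$ and
$$
a_i=v_{x_i}u_{y_i},\qquad b_i=u_{x_i}v_{y_i},\qquad w_i=u_{x_i}u_{y_i}.
$$
Let $A$, $B$, $W$ have $a_i$, $b_i$, $w_i$ in position $(i-1,i)$ and zeros elsewhere. Then $dA=0$ and $dW=A-B$. The matrix $G=(1-W)^{-1}=1+W+\ldots+W^k$ has even entries, and $dG=G(A-B)G$. So $C=AG$ satisfies
$$
dC+C^2=-AG(A-B)G+AGAG=AGBG.
$$
The only possibly nonzero entries of $AGB$ are the products $a_iw_{i+1}\cdots w_{j-1}b_j$, in positions $(i-1,j)$ with $i<j$. Such a product contains $v_{x_i}v_{y_j}$, so it vanishes unless $(i,j)=(1,k)$. Since $E_{0k}G=E_{0k}$, we obtain
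\begin{equation}\label{value}
F(C)=\omega E_{0k},\qquad\omega=a_1w_2\cdots w_{k-1}b_k.
\end{equation}
Thus $C$, whose entries are $c_{ij}=a_{i+1}w_{i+2}\cdots w_j$, is a multigraded defining system with value $[\omega]$.

By Theorem~\ref{coh}, $\omega$ is up to sign the indicator cochain of the edge $\{x_1,y_k\}$ in $K_{J_{0k}}$. It takes the value $\pm1$ on the $4$-cycle $x_1,y_k,y_1,x_k$, so $[\omega]\neq0$.

For $j-i\geq2$, the vertices of $K_{J_{ij}}$ form two cliques, the $x$'s and the $y$'s, joined by the edge $\{x_j,y_{i+1}\}$. By Lemma~\ref{unique}, there is no other value.
\end{proof}

\begin{theorem}[Buchstaber--Limonchenko]\label{main}
The family $\PM$ is a special geometric direct family of flag nestohedra, of complexity $4$. Each $\cZ_{P^n}$ is a retract of $\cZ_{P^{n+1}}$. For all $2\leq k\leq n$ there are classes $\alpha^n_{k,1},\ldots,\alpha^n_{k,k}\in H^3(\cZ_{P^n})$ whose Massey product is strictly defined and nontrivial. For $k\leq r\leq n$, restriction to $\cZ_{P^r}$ sends $\alpha^n_{k,i}$ to $\alpha^r_{k,i}$, and sends $\langle\alpha^n_{k,1},\ldots,\alpha^n_{k,k}\rangle$ to $\langle\alpha^r_{k,1},\ldots,\alpha^r_{k,k}\rangle$.
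\end{theorem}
\begin{proof}
By Lemma~\ref{direct}, Proposition~\ref{four} and Construction~\ref{retract}, only the claims about Massey products remain. List the numbers $1,\ldots,k$ as $(e_1,\ldots,e_k)=(1,3,4,\ldots,k,2)$, and put
$$
x_i=\{0,e_1,\ldots,e_{i-1}\},\qquad y_i=\{e_i\},\qquad1\leq i\leq k.
$$
These are vertices of $K_n$ for every $n\geq k$. The $x_i$ are nested, hence pairwise adjacent. The $y_i$ are pairwise adjacent because their unions violate (R1). For $j<i$ we have $y_j\subset x_i$, which gives an edge. For $i\leq j$, the sets $x_i$ and $y_j$ are disjoint, so they are adjacent exactly when their union contains $2$ but not $1$, that is, when $(i,j)=(1,k)$.

Thus~\eqref{pattern} holds, and Lemma~\ref{product} applies to $\alpha^n_{k,i}=[v_{x_i}u_{y_i}]$. Neither these cocycles nor the cocycle $\omega$ in~\eqref{value} depend on $n$. By Theorem~\ref{coh}, this proves the last assertion.
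\end{proof}

\begin{remark}
The embedding $\cZ_{P^{n-1}}\to\cZ_{P^n}$ induced by the inclusion of the facet gives the coordinate indexed by $N_{n-1}$ the value $0$ instead of $1$. Since $K_{n-1}$ lies in the link of that vertex, this coordinate can be moved along $[0,1]$. So the two embeddings are homotopic, and the same projection is a retraction for both.
\end{remark}

\section{Discussion}

Write $\langle\alpha_1,\ldots,\alpha_k\rangle_{\all}$ for the set of values of all defining systems, multigraded or not. We first show that Theorem~\ref{main} cannot be strengthened to these products.

\begin{propos}\label{needed}
Let $n\geq4$. Then $\alpha\cdot H^5(\cZ_{P^n})\neq0$ for every nonzero $\alpha\in H^3(\cZ_{P^n})$. Consequently, no product $\langle\alpha_1,\alpha_2,\alpha_3\rangle_{\all}$ of classes in $H^3(\cZ_{P^n})$ consists of a single nonzero class.
\end{propos}
\begin{proof}
By Theorem~\ref{coh}, $H^3$ has a basis of classes $[v_su_t]$, one for each non-edge $\{s,t\}$. Choose one whose coefficient $\lambda$ in $\alpha$ is nonzero. We shall find a set $J=J'\sqcup J''$ of four further vertices, with no edges between $J'$ and $J''$, such that $s$ and $t$ are joined by a path through $J'$ and by a path through $J''$.

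Given such a set, the indicator function of $J'$ defines a cocycle $\beta\in R_J$ of degree $5$. The product $v_su_t\beta$ is a $1$-cochain on the full subcomplex on $J\cup\{s,t\}$, equal to $\pm1$ on the edges from $s$ to $J'$ and to $0$ elsewhere. So the component of $\alpha[\beta]$ with support $J\cup\{s,t\}$ takes the value $\pm\lambda$ on the cycle formed by the two paths, and $\alpha[\beta]\neq0$.

Call the vertices $\{1\},\{3\},\{4\},\ldots,\{n\}$ \emph{ordinary}. There are at least three of them. They are adjacent to each other and to $\{2\}$, and they are exactly the non-neighbours of $\{0\}$. Up to interchanging $s$ and $t$, there are three cases.
\begin{itemize}
\item[(1)] Neither $s$ nor $t$ is ordinary. Then each is adjacent to $\{0\}$ and, by (R2), to an ordinary vertex. Let $J'=\{\{0\}\}$, and let $J''$ consist of three ordinary vertices, including a neighbour of $s$ and a neighbour of $t$.
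\item[(2)] $t=\{e\}$ is ordinary and $s\neq\{0\}$. Then $0\in s$ and $e\notin s$. Let $J'=\{\{0\},\{0,e\}\}$, and let $J''$ consist of two ordinary vertices other than $t$, at least one of them contained in $s$.
\item[(3)] $t$ is ordinary and $s=\{0\}$. Let $J'=\{\{2\}\}$, and let $J''$ consist of $\{0,1\}$, $\{0,1,3\}$ and $N_n\setminus\{2\}$.
\end{itemize}

For the last assertion, take a defining system for the triple product. Adding a cocycle $\beta$ of degree $5$ to $c_{13}$ changes its value by $\alpha_1[\beta]$. So there are several values if $\alpha_1\neq0$. If $\alpha_1=0$, replacing the top row by zeros gives the value $0$.
\end{proof}

\begin{exam}
In Lemma~\ref{product}, the monomials
$$
\beta=v_{x_1}u_{y_1}\cdots u_{y_{k-1}},\qquad\gamma=\pm v_{y_k}u_{x_2}\cdots u_{x_k}
$$
are cocycles, and $\beta\gamma=\omega$ for a suitable sign. So the value is decomposable; compare~\cite{DS,L2}. Now let $k=4$. Then $\beta$ and $\gamma$ have degree $5$, and $\beta c_{2j}=c_{i2}\gamma=0$ for all $i,j$, because the supports overlap. Hence
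$$
F(C+\beta E_{02}-\gamma E_{24})=(\omega-\beta\gamma)E_{04}=0.
$$
Thus $\langle\alpha_1,\ldots,\alpha_4\rangle_{\all}$ even contains zero.
\end{exam}

\begin{remark}
In the Eilenberg--Moore spectral sequence of the path-loop fibration, decomposable classes lie in the image of $d_1$. For $k\geq3$, therefore, $[\omega]\neq0$ does not by itself show that $d_{k-1}\neq0$. For this reason we neither prove nor disprove the application stated in~\cite[Theorem~5.29]{BL}.
\end{remark}

The convention can be removed if one gives up control of the dimensions of the polytopes and of the classes. The idea is to make the degree determine the support. We use multiwedges~\cite{BBCG}, which were applied to Massey products in~\cite{L3} in order to raise connectivity.

\begin{propos}
There are simple polytopes $Q_2,Q_3,\ldots$, each a face of the next, with $\cZ_{Q_n}$ a retract of $\cZ_{Q_{n+1}}$, that have the following property. For all $2\leq k\leq n$, some product $\langle\alpha_1,\ldots,\alpha_k\rangle_{\all}$ in $H^*(\cZ_{Q_n})$ consists of a single nonzero class, and these products are compatible with restriction.
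\end{propos}
\begin{proof}
Given integers $\ell_s\geq2$, the multiwedge $K(\ell)$ has a block of vertices $s1,\ldots,s\ell_s$ for each vertex $s$ of $K$. A set is a simplex of $K(\ell)$ if the blocks it contains entirely form a simplex of $K$. If $K=K_P$, then $K(\ell)$ is the nerve of a simple polytope $P(\ell)$, see~\cite{BBCG}.

Let $R^\ell(K)$ be $R(K)$ regraded by $\deg u_s=2\ell_s-1$ and $\deg v_s=2\ell_s$. Define a map of differential graded algebras $\varphi\colon R^\ell(K)\to R(K(\ell))$ by
$$
u_s\mapsto u_{s1}v_{s2}\cdots v_{s\ell_s},\qquad v_s\mapsto v_{s1}v_{s2}\cdots v_{s\ell_s}.
$$
Filter the two algebras by the number of $s$ for which $v_s$, respectively $\varphi(v_s)$, divides a monomial. The associated graded map is the sum over $\sigma\in K$ of the tensor products over $s\notin\sigma$ of the maps $\Lambda[u_s]\to R(\partial\Delta^{\ell_s-1})$. By Theorem~\ref{coh}, these are quasi-isomorphisms of finite free complexes. So $\varphi$ is a quasi-isomorphism, and it identifies the products $\langle\ \rangle_{\all}$ of the two algebras~\cite[Theorem~1.5]{M}.

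Let $L_n=K_2*\cdots*K_n$ be the join of disjoint copies, with $L_1=\{\varnothing\}$. Choose the weights one factor at a time. Number the vertices of $K_k$ by $s=1,\ldots,m$, and put $\ell_s=2^sM_k$, where $M_k$ exceeds $m$ plus the top degree of $R^\ell(L_{k-1})$. Take the classes of Theorem~\ref{main} in the factor $K_k$. In any defining system for them in $R^\ell(L_n)$, the entry $c_{ij}$ has degree $1+\sum_{s\in J}(2\ell_s-1)$, where $J=J_{ij}$.

A monomial of this degree contains no generator from a later factor, as those have larger degree. Suppose that its part in $K_k$ is $v_\sigma u_{I\setminus\sigma}$, and that its part in the earlier factors has degree $h$. Then
$$
2M_k\sum_{s\in I}2^s+\bigl(|\sigma|-|I|+h\bigr)=2M_k\sum_{s\in J}2^s+\bigl(1-|J|\bigr).
$$
Both brackets are smaller than $M_k$ in absolute value, so $I=J$ and $|\sigma|+h=1$. No generator has degree $1$, so $h=0$. Thus the defining systems in $R^\ell(L_n)$ are exactly the multigraded ones in $R(L_n)$, and Lemma~\ref{product} applies.

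It remains to put $Q_n=P^2(\ell)\times\cdots\times P^n(\ell)$. Its nerve is $L_n(\ell)$, it is a direct factor of $Q_{n+1}$, and the cochains used do not depend on $n$.
\end{proof}

For the polytopes $P^n$ themselves, our arguments leave the following question open.

\begin{prob}
Given $4\leq k\leq n$, are there classes $\alpha_1,\ldots,\alpha_k\in H^3(\cZ_{P^n})$ such that $\langle\alpha_1,\ldots,\alpha_k\rangle_{\all}$ is nonempty and does not contain zero?
\end{prob}

\end{document}
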